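\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\eps}{\varepsilon}

\title{Harmonic functions vanishing on a cone:\\ a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which spherical harmonics vanish on the cone $x^{2}+y^{2}=2z^{2}$?
Mangoubi and Weller Weiser proved that the order of such a harmonic must
be even, and that each order occurs with at most one degree. We give a
short proof of their theorem, based only on the three-term recursion of
the Legendre functions. The main point is that a normalized discrete
Wronskian, which would vanish if one order occurred with two degrees, is
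an odd integer. The dyadic refinement of the theorem follows from the
same fact.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $Z\subset\mathbb{R}^{3}$ be the zero set of a harmonic quadratic form,
and let $\mathcal{H}(Z)$ be the space of harmonic functions in the unit
ball which vanish on $Z$. For a generic form this space is finite
dimensional, by a theorem of Greilhuber~\cite{Greilhuber}. For the right
circular cone $x^{2}+y^{2}=2z^{2}$ its dimension appears to be unknown.
Separation of variables (see \cite{Armitage,MWW}) reduces the question to
deciding which associated Legendre functions $P_{l}^{m}$ vanish at the
roots of the Legendre polynomial $P_{2}(x)=\frac{1}{2}(3x^{2}-1)$.

The earliest results concern the order $m=0$. In their work on the
irreducibility conjecture of Stieltjes, Holt~\cite{Holt} and
Ille~\cite{Ille} showed that $P_{2}$ divides no other Legendre polynomial.

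Second, Mangoubi and Weller Weiser~\cite{MWW} treated all orders $m$ by a
dyadic lifting argument. Their result is Theorem~\ref{thm:main} below.
Their paper is the closest to the present one, and contains the only
proof of the whole theorem that we know of.

Third, several recent preprints go much further when $m=0$. Kadets and
Mangoubi~\cite{KM} show by dyadic interpolation that a nonzero number is a
root of only finitely many Legendre polynomials.
Deng~\cite{DengRoots,DengIrr} gives proofs of the conjectures of Stieltjes
on common roots and on irreducibility.

Last, Nguyen-Dang~\cite{ND} shows by estimating resultants that, for large
$l$, the equality $P_{l}^{m}(1/\sqrt{3})=0$ forces $23m>4(l-1)$. This
complements Theorem~\ref{thm:main} but does not imply it.

Our purpose is to prove Theorem~\ref{thm:main} by a much simpler argument,
which needs no congruences beyond those modulo $2$ and $4$.

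\subsection{Results and Methods}

\subsubsection{Main Result}

Throughout, $l\geq m\geq0$ are integers and, up to a conventional sign,
\[
P_{l}^{m}(x)=(1-x^{2})^{m/2}\frac{d^{m}}{dx^{m}}P_{l}(x)\,.
\]
(For $l<m$ this function is identically zero.) When $m$ is odd,
$P_{2}\mid P_{l}^{m}$ refers to divisibility of the polynomial
$P_{l}^{m}/\sqrt{1-x^{2}}$. Finite dimensionality of $\mathcal{H}(Z)$ for
the circular cone is equivalent to the following statement.

\begin{conjecture}[\cite{MWW}]
Only finitely many of the functions $P_{l}^{m}$ are divisible by $P_{2}$.
\end{conjecture}

We do not settle this conjecture. We give a new proof of the main evidence
for it.

\begin{thm}[{Mangoubi and Weller Weiser \cite[Theorem 2]{MWW}}]
\label{thm:main}\leavevmode
\begin{enumerate}
\item If $m$ is odd, no $l$ satisfies $P_{2}\mid P_{l}^{m}$.
\item If $m$ is even, at most one $l$ satisfies $P_{2}\mid P_{l}^{m}$.
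\item For $m=0$ the only solution is $l=2$, and for $m=2$ the only solution
is $l=5$.
\end{enumerate}
\end{thm}

\subsubsection{Method}

The proof has two steps. First, we fix $m$ and rescale the values
$P_{m+n}^{m}(1/\sqrt{3})$ to integers $u_{n}$. The three-term recursion
shows that for odd $m$ all $u_{n}$ are odd, and that for even $m$ the
distance $d$ between two zeros of the sequence is a multiple of $4$.
Second, for such $d$ we compare the sequence with its own shift by means of
the discrete Wronskian
\[
W_{n}=u_{n}u_{n+d+1}-u_{n+1}u_{n+d}\,.
\]
It obeys a first order recursion, from which we read off that $W_{n}$ is an
odd multiple of $d$ or of $2d$. Hence $u_{n}$ and $u_{n+d}$ cannot both
vanish.

For comparison, the proof in \cite{MWW} expands the value as a
hypergeometric sum and finds $l$ one binary digit at a time. It goes
through the residues of $l$ modulo $8$, computes how each of the first six
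terms varies modulo $2^{N+1}$, and estimates all later terms through
symmetric polynomials. The cases $m\equiv0$ and $m\equiv2\pmod{4}$ require
separate computations. Here the single identity (\ref{eq:V-rec}) replaces
the whole lifting argument, for all even $m$ at once.

\subsubsection{Secondary Result}

The lifting argument of \cite{MWW} also produces, for each even $m$, a
unique dyadic solution $l$. We recover this as well. Write $l-m=2k+\delta$
with $\delta\in\{0,1\}$. The Holt--Ille polynomial $H_{l}^{m}$ of
\cite{MWW} is determined by $H_{l}^{m}(0)=1$ and
\begin{equation}
P_{l}^{m}(x)=\mathrm{const}\cdot x^{\delta}(1-x^{2})^{k+m/2}\,
H_{l}^{m}\Bigl(\frac{4x^{2}}{x^{2}-1}\Bigr)\,.\label{eq:H}
\end{equation}
The point $x=1/\sqrt{3}$ corresponds to the value $H_{l}^{m}(-2)$, which is
a rational number with odd denominator (see Lemmas \ref{lem:two-steps}
and~\ref{lem:H}).

\begin{thm}[cf.\ \cite{MWW}]\label{thm:dyadic}
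Let $m$ be even and $N\geq2$. There is a residue class modulo $2^{N}$ such
that $H_{l}^{m}(-2)\equiv0\pmod{2^{N}}$ if and only if $l$ belongs to it.
\end{thm}

These classes are nested, so they define one dyadic integer.
Theorem~\ref{thm:dyadic} and the polynomials $H_{l}^{m}$ play no role in
the proof of Theorem~\ref{thm:main}.

\section*{Acknowledgments}

The use of the prime $2$ goes back to Holt and Ille. The plan of treating
the low and the high bits of $l$ separately is from \cite{MWW}, where
congruences equivalent to those of \S\ref{sec:odd} and \S\ref{sec:low} are
derived from the hypergeometric sum. The cross-multiplication in
\S\ref{sec:high} is the classical device behind the Christoffel--Darboux
formula \cite[\S3.2]{Szego}, with a shift of the index in place of a change
of the variable. For $m=0$, the recursion has an auxiliary role in
\cite{KM}, and the ordinary Wronskian of two Legendre polynomials is studied
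dyadically in \cite{DengRoots}. As far as we know, Proposition~\ref{prop:V}
is new.

\section{Step 1: Passing to a sequence of integers}

Fix $m$ and write $l=m+n$. The Gegenbauer polynomials
$C_{n}=C_{n}^{(m+1/2)}\in\mathbb{Q}[x]$ are defined by
\begin{equation}
(1-2xt+t^{2})^{-m-1/2}=\sum_{n\geq0}C_{n}(x)t^{n},\qquad C_{-1}=0\,.
\label{eq:gen}
\end{equation}
We need two classical facts \cite[\S4.7]{Szego}, whose short derivation is
recalled in \S\ref{sec:aux}.

\begin{lem}\label{lem:classical}
For $n\geq0$, the function $P_{m+n}^{m}$ is a nonzero constant multiple of
$(1-x^{2})^{m/2}C_{n}$, and
\begin{equation}
(n+1)C_{n+1}=(2n+2m+1)xC_{n}-(n+2m)C_{n-1}\,.\label{eq:C-rec}
\end{equation}
\end{lem}

\begin{notation}
Put $u_{-1}=0$ and, for $n\geq0$,
\[
u_{n}=\frac{3^{n/2}\,n!}{2^{\lfloor n/2\rfloor}}\,
C_{n}\Bigl(\frac{1}{\sqrt{3}}\Bigr),\qquad
c_{n}=3n(n+2m),\qquad
\eps_{n}=\begin{cases}2 & n\text{ even,}\\ 1 & n\text{ odd.}\end{cases}
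\]
\end{notation}

\begin{prop}\label{prop:reduction}
$P_{2}\mid P_{m+n}^{m}$ if and only if $u_{n}=0$.
\end{prop}

\begin{proof}
Up to a constant, $P_{2}$ is the minimal polynomial of $1/\sqrt{3}$ over
$\mathbb{Q}$. It is prime to $1-x^{2}$, so the claim follows from
Lemma~\ref{lem:classical}.
\end{proof}

Set $x=1/\sqrt{3}$ in (\ref{eq:C-rec}) and multiply by
$3^{(n+1)/2}n!/2^{\lfloor n/2\rfloor}$. This gives
\begin{equation}
\eps_{n+1}u_{n+1}=(2n+2m+1)u_{n}-\frac{c_{n}}{\eps_{n}}u_{n-1}
\quad(n\geq0),\qquad u_{0}=1\,.\label{eq:u-rec}
\end{equation}

\begin{lem}\label{lem:two-steps}
For $k\geq0$,
\begin{align}
u_{2k+1}&=(4k+2m+1)\,u_{2k}-6k(k+m)\,u_{2k-1}\,,\label{eq:odd}\\
u_{2k+2}&=\bigl(m+2m(k+m)+2k(k+1)\bigr)u_{2k}\notag\\
&\qquad-3(4k+2m+3)\,k(k+m)\,u_{2k-1}\,.\label{eq:even}
\end{align}
In particular, every $u_{n}$ is an integer.
\end{lem}

\begin{proof}
Formula (\ref{eq:odd}) is (\ref{eq:u-rec}) for $n=2k$. With $j=2k+m+1$, the
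case $n=2k+1$ reads
\[
2u_{2k+2}=(2j+1)u_{2k+1}-3(j^{2}-m^{2})u_{2k}\,.
\]
Substitute (\ref{eq:odd}). The coefficient of $u_{2k}$ becomes
\[
(2j+1)(2j-1)-3(j^{2}-m^{2})=2m+4m(k+m)+4k(k+1)\,,
\]
and division by $2$ gives (\ref{eq:even}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Odd $m$}\label{sec:odd}

For odd $m$ the product $k(k+m)$ is even, so Lemma~\ref{lem:two-steps} gives
\[
u_{2k+2}\equiv u_{2k+1}\equiv u_{2k}\pmod{2}\,.
\]
Since $u_{0}=1$, every $u_{n}$ is odd, hence nonzero. By
Proposition~\ref{prop:reduction}, this proves part~1.

\section{Proof of Theorem \ref{thm:main}: Even $m$}

\subsection{The lowest two bits of $l$}\label{sec:low}

\begin{prop}\label{prop:low}
Let $m$ be even and let $n\geq0$ be a multiple of $4$. Then $u_{n}$ and
$u_{n+1}$ are odd, while
\[
u_{n+2}\equiv m,\qquad u_{n+3}\equiv m+2\pmod{4}\,.
\]
Consequently, the indices of the terms divisible by $4$ form a single
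residue class modulo $4$, either the class of $2$ or the class of $3$.
\end{prop}

\begin{proof}
Write $n=2k$ with $k$ even, and assume that $u_{n}$ is odd, as it is for
$n=0$. By (\ref{eq:odd}), $u_{n+1}$ is odd. As $k$ and $m$ are even,
(\ref{eq:even}) gives $u_{n+2}\equiv mu_{n}\equiv m\pmod{4}$.

Now use the same two formulas with $k+1$ in place of $k$. The product
$(k+1)(k+1+m)u_{n+1}$ is odd. Hence (\ref{eq:odd}) gives
$u_{n+3}\equiv m+2\pmod{4}$, and (\ref{eq:even}) shows that $u_{n+4}$ is
odd. This completes the induction.
\end{proof}

\subsection{The high bits of $l$}\label{sec:high}

\begin{prop}\label{prop:V}
Let $m$ be even, let $d$ be a positive multiple of $4$, and put
\[
W_{n}=u_{n}u_{n+d+1}-u_{n+1}u_{n+d}\,,\qquad
V_{n}=\frac{\eps_{n+1}W_{n}}{2d}\qquad(n\geq-1)\,.
\]
Then $V_{n}$ is an odd integer for every $n\geq0$.
\end{prop}

Part 2 of Theorem~\ref{thm:main} follows at once. Indeed, by
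Proposition~\ref{prop:reduction}, two solutions would give
$u_{n}=u_{n+d}=0$ with $n\geq0$ and $d>0$. Then $4\mid d$ by
Proposition~\ref{prop:low}, and $V_{n}=0$, which is not odd.

\begin{proof}[Proof of Proposition \ref{prop:V}]
Multiply (\ref{eq:u-rec}) at the index $n+d$ by $u_{n}$, and subtract
(\ref{eq:u-rec}) at the index $n$ multiplied by $u_{n+d}$. The shift by $d$
does not change $\eps_{n}$ or $\eps_{n+1}$, so
\[
\eps_{n+1}W_{n}=\frac{c_{n}}{\eps_{n}}W_{n-1}+2d\,u_{n}u_{n+d}
-\frac{c_{n+d}-c_{n}}{\eps_{n}}\,u_{n}u_{n+d-1}\,.
\]
Here $c_{n+d}-c_{n}=6d(n+m+d/2)$. Dividing by $2d$ we obtain, for $n\geq0$,
\begin{equation}
V_{n}=\alpha_{n}V_{n-1}+u_{n}\bigl(u_{n+d}-\beta_{n}u_{n+d-1}\bigr)\,,
\label{eq:V-rec}
\end{equation}
where
\[
\alpha_{n}=\frac{3n(n+2m)}{\eps_{n}^{2}}\,,\qquad
\beta_{n}=\frac{3(n+m+d/2)}{\eps_{n}}\,.
\]
Both are integers, because $m$ and $d/2$ are even. Since $\alpha_{0}=0$, it
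follows that $V_{n}$ is an integer for all $n\geq0$. We read off its parity
from (\ref{eq:V-rec}) and Proposition~\ref{prop:low}.

Case (i): $n\equiv0\pmod{4}$. Then $\alpha_{n}$ and $u_{n+d-1}$ are even,
while $u_{n}$ and $u_{n+d}$ are odd. So $V_{n}$ is odd.

Case (ii): $n\equiv2\pmod{4}$. Then $\alpha_{n}$ is odd and $u_{n}$ is even.
So $V_{n}\equiv V_{n-1}\pmod{2}$.

Case (iii): $n$ is odd. Then $\alpha_{n}$ and $\beta_{n}$ are odd, and
$u_{n+d}\equiv u_{n+d-1}\pmod{2}$. So again $V_{n}\equiv V_{n-1}\pmod{2}$.

By induction, $V_{n}$ is odd for all $n\geq0$.
\end{proof}

\begin{rem*}
For $m=0$ the sequence $u_{0},u_{1},\dots$ begins
\[
1,\ 1,\ 0,\ -6,\ -21,\ -45,\ 540,\ 9450,\ 31185\,.
\]
With $d=4$, the values of $V_{0},\dots,V_{3}$ are $-3$, $135$, $405$, $2835$.
\end{rem*}

\section{Proof of Theorem \ref{thm:main}: The orders $m=0$ and $m=2$}

By Lemma~\ref{lem:two-steps}, we have $(u_{0},u_{1},u_{2})=(1,1,0)$ for
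$m=0$, and $(u_{0},u_{1},u_{2},u_{3})=(1,5,10,0)$ for $m=2$. These zeros
correspond to $l=2$ and $l=5$, and part~2 excludes any others. The proof of
Theorem~\ref{thm:main} is complete.

\section{The dyadic solution}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}]
By Lemma~\ref{lem:H} below, we may replace $H_{m+n}^{m}(-2)$ by $u_{n}$.
Since $N\geq2$, only indices in $S=\{n\geq0:4\mid u_{n}\}$ matter. By
Proposition~\ref{prop:low}, $S$ is the class of $2$ or the class of $3$
modulo $4$. For $n\in S$ put $\rho_{n}=u_{n}/u_{n-1}$ in the first case, and
$\rho_{n}=u_{n}/u_{n+1}$ in the second. The denominator is odd, so
$\rho_{n}$ defines an element of $4\mathbb{Z}/2^{N}\mathbb{Z}$, which is
zero exactly when $2^{N}\mid u_{n}$.

Let $n<n+d$ belong to $S$. In the two cases $\rho_{n+d}-\rho_{n}$ equals,
respectively,
\[
\frac{d\,V_{n-1}}{u_{n-1}u_{n+d-1}}\qquad\text{and}\qquad
-\frac{d\,V_{n}}{u_{n+1}u_{n+d+1}}\,.
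\]
By Proposition~\ref{prop:V}, this is $d$ times a quotient of odd integers.
Hence $\rho_{n+d}\equiv\rho_{n}\pmod{2^{N}}$ if and only if $2^{N}\mid d$.
Thus $\rho$ induces an injection from the residues of $S$ modulo $2^{N}$
into $4\mathbb{Z}/2^{N}\mathbb{Z}$. Both sets have $2^{N-2}$ elements, so
exactly one residue is sent to zero.
\end{proof}

\section{Auxiliary Lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:classical}]
Differentiate the generating function
$\sum_{l}P_{l}(x)t^{l}=(1-2xt+t^{2})^{-1/2}$ with respect to $x$, $m$ times.
Comparison with (\ref{eq:gen}) gives
\[
\frac{d^{m}}{dx^{m}}P_{m+n}=1\cdot3\cdots(2m-1)\,C_{n}\,,
\]
which is the first claim. The left hand side $G$ of (\ref{eq:gen}) satisfies
\[
(1-2xt+t^{2})\,\partial_{t}G=(2m+1)(x-t)G\,,
\]
and equating the coefficients of $t^{n}$ gives (\ref{eq:C-rec}).
\end{proof}

The last lemma is used only for Theorem~\ref{thm:dyadic}.

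\begin{lem}\label{lem:H}
$u_{n}=\kappa_{n}H_{m+n}^{m}(-2)$, where $\kappa_{n}$ is an odd integer.
\end{lem}

\begin{proof}
Write $n=2k+\delta$ with $\delta\in\{0,1\}$, and let $\kappa_{n}$ be the
coefficient of $x^{\delta}$ in $n!\,C_{n}(x)$. The binomial expansion of
(\ref{eq:gen}) gives
\[
\kappa_{n}=(-1)^{k}\frac{n!}{2^{k}k!}\prod_{i=1}^{k+\delta}(2m+2i-1)\,.
\]
This is odd, since $n!/(2^{k}k!)$ is the product of the odd numbers up to
$n$. By (\ref{eq:H}), Lemma~\ref{lem:classical} and the normalization
$H_{m+n}^{m}(0)=1$,
\[
n!\,C_{n}(x)=\kappa_{n}x^{\delta}(1-x^{2})^{k}\,
H_{m+n}^{m}\Bigl(\frac{4x^{2}}{x^{2}-1}\Bigr)\,.
\]
Set $x=1/\sqrt{3}$ and multiply by $3^{n/2}/2^{k}$.
\end{proof}

\end{document}
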